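\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Exact Identifiability Conditions\\for Blind Gain and Phase Calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In blind gain and phase calibration (BGPC), $N$ unknown signals are observed by $n$ sensors with unknown complex gains. For a generic dictionary, Li, Lee, and Bresler found the optimal sample complexity under a subspace constraint. Under a joint $s$-sparsity constraint, they left a gap between the sufficient condition $N\geq\frac{n-1}{n-2s}$ and the necessary condition $N\geq\frac{n-1}{n-s}$. We close this gap and remove the assumption that the dictionary is generic. For every dictionary and every $N$, we determine the solutions of the problem for almost all signals. For a generic dictionary, jointly sparse signals are identifiable if and only if $\min\{N,s\}(n-s)\geq n$. For the DFT matrix and $N\geq3$, we list the supports that are identifiable up to scaling and shift. With two signals there are further ambiguities, which come from orthogonal complements, and we classify these as well.
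\end{abstract}

\noindent\textbf{\textit{Index terms---}} identifiability, blind calibration, joint sparsity, multichannel blind deconvolution, matroid rigidity, products of subspaces

\section{Introduction}

Blind gain and phase calibration (BGPC) asks for a gain vector $\lambda$ and a signal matrix $\Phi$, given only $Y=\diag(\lambda)\Phi$. The model describes uncalibrated sensor arrays, the estimation of albedo under unknown lighting, and, in the Fourier domain, multichannel blind deconvolution. Recovery is possible only if the signals are structured. One therefore writes $\Phi=AX$ for a known dictionary $A$, and assumes either that $A$ is tall or that $X$ has few nonzero rows.

Li, Lee, and Bresler \cite{LLB} proved uniqueness from few signals in both cases. Their theorems leave two questions open. First, the bound for joint sparsity does not match the known necessary condition, and gives nothing once the sparsity reaches half the number of sensors. Second, the theorems hold for almost all $A$, so they do not apply to any prescribed dictionary, such as the discrete Fourier transform (DFT) matrix.

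This paper answers both questions by necessary and sufficient conditions that hold for every $A$. The main result is Theorem \ref{thm:sparse}, which says exactly when a wrong support can explain the data. The remainder of this section fixes the setting and reviews earlier work. Section \ref{sec:main} states the results, Section \ref{sec:proofs} proves them, and Section \ref{sec:conclusions} describes their limits.

\subsection{Notations}

Let $[n]=\{1,\dots,n\}$. Vectors in $\C^n$ are multiplied and divided entrywise, and $\mu\Phi$ means $\diag(\mu)\Phi$. A vector is \emph{non-vanishing} if it has no zero entry. The indicator vector of $S\subset[n]$ is $\one_S$, and $\one=\one_{[n]}$. Orthogonal complements refer to the bilinear form $\langle x,y\rangle=\sum_kx_ky_k$, without conjugation. ``Generic'' means outside a proper algebraic subset.

Let $V,W\subset\C^n$ be subspaces. Then $VW$ is the span of all products $vw$ with $v\in V$ and $w\in W$, while $V^N$ is the space of $n\times N$ matrices with columns in $V$. We say that $V$ has \emph{full support} if it contains a non-vanishing vector. We call $V$ and $W$ \emph{gain equivalent} if $W=\mu V$ for a non-vanishing $\mu$.

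The projection of $V$ to the coordinates in $S$ is $V|_S$, and $r_V(S)=\dim V|_S$. The subspace of vectors of $V$ that vanish outside $S$ is $V[S]$. We identify $\C^S$ with a subspace of $\C^n$ by zero padding. For a partition $\cP$ of $[n]$ into $|\cP|$ nonempty parts, put
\[
V_\cP=\bigoplus_{P\in\cP}V|_P,\qquad \delta_V(\cP)=\dim V_\cP-\dim V .
\]
We also write $\chi_V(S)=r_V(S)+r_V(S^c)-\dim V$, which is the codimension of $V[S]+V[S^c]$ in $V$. The space $V$ is \emph{indecomposable} if $\chi_V(S)>0$ for every proper nonempty $S$. Equivalently, $\mu V\subset V$ only for constant $\mu$. A \emph{cut} of $V$ is a set $S$ with $|S|\geq2$, $|S^c|\geq2$, and $\chi_V(S)=1$.

\subsection{Problem Statement}

We are given $A\in\C^{n\times m}$ and $Y=\diag(\lambda_0)AX_0\in\C^{n\times N}$, and consider the problem
\begin{align*}
\text{(BGPC)}\qquad\text{find}~~&(\lambda,X)\in\C^n\times\Omega,\\
\text{s.t.}~~&\diag(\lambda)AX=Y.
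\end{align*}
Under a \emph{subspace constraint}, $\Omega=\C^{m\times N}$. Under a \emph{joint sparsity constraint}, $\Omega$ consists of the matrices with at most $s$ nonzero rows, and $X_0$ has exactly $s$. The set of nonzero rows is the \emph{support}. We write $V_J$ for the span of the columns of $A$ indexed by $J$. The pair $(\lambda_0,X_0)$ is \emph{identifiable up to scaling} if all solutions have the form $(\sigma\lambda_0,X_0/\sigma)$.

We use the standard linearization \cite{BN}. For a subspace $V$ and a matrix $\Phi$, let
\[
\cK(V,\Phi)=\{\mu\in\C^n:\mu\Phi\in V^N\}.
\]
Put $\Phi_0=AX_0$. If $Y$ has no zero row, then $\lambda$ belongs to a solution with $AX\in V^N$ exactly when $\lambda=\lambda_0/\mu$ for a non-vanishing $\mu\in\cK(V,\Phi_0)$. Here $V$ is the range of $A$ in the subspace case, and any $V_J$ with $|J|=s$ in the sparse case.

\subsection{Related Work}

For generic $A$, it is shown in \cite{LLB} that $n>m$ and $\frac{n-1}{n-m}\leq N\leq m$ suffice under a subspace constraint, and that $n>2s$ and $\frac{n-1}{n-2s}\leq N\leq s$ suffice under a joint sparsity constraint. The companion paper \cite{LLB0} gives the necessary conditions $N\geq\frac{n-1}{n-m}$ and $N\geq\frac{n-1}{n-s}$. For the DFT matrix it proves uniqueness for non-periodic supports when $N\geq s$, and observes numerically that for smaller $N$ some non-periodic supports fail. Later work concerns algorithms and noise \cite{LS,LLB2,WGY}, or compressive variants of the problem \cite{MLE}. We know of no improvement of the above uniqueness bounds.

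The formula in Theorem \ref{thm:subspace} is known in another language. It is a Dilworth truncation formula of the kind found by Lov\'asz \cite{Lov}, and appears in the theory of parallel redrawings \cite{Whi,DMR}, of multiview varieties \cite{BLi}, and of Hadamard products \cite{Ber}. For that theorem we claim only the application to BGPC. We include a short proof because its steps are needed later.

The closest relative of Theorem \ref{thm:sparse} is the projective reconstruction theorem of Hartley and Schaffalitzky \cite{HS}; see also Ito, Miura, and Ueda \cite{IMU}. It states that a \emph{general} family of linear projections is determined by its joint image, apart from a dual solution in one case of projections to lines. The projections in BGPC are $X\mapsto a_kX$, where $a_k$ is a row of $A$. They are not general even when $A$ is, so that theorem does not apply. Its duality does reappear as (T2) below. Operation (T3) is analogous to the role of cuts in the theory of matrices with equal principal minors \cite{Loewy,CGGR}.

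Our main tool is the analogue of Kneser's addition theorem due to Mirandola and Z\'emor \cite{MZ}. We use it to bound a tangent space, following the pattern of the proof of Martens' theorem on curves \cite{ACGH}. Claim \ref{cla:trio} extends, over $\C$, the analogue of Vosper's theorem in \cite[Theorem 4.2]{MZ}, which assumes that both subspaces are MDS codes.

\section{Main Results}\label{sec:main}

\subsection{BGPC with a Subspace Constraint}

Fix $N\geq1$. For a subspace $V\subset\C^n$ of full support, define
\begin{equation}\label{eq:kappa}
\kappa(V)=\max_{\cP}\bigl(|\cP|-N\delta_V(\cP)\bigr),
\end{equation}
where $\cP$ runs over the partitions of $[n]$. The partition with one part shows that $\kappa(V)\geq1$.

\begin{theorem}\label{thm:subspace}
Let $A$ be any matrix with full column rank and no zero row, and let $V$ be its range. For almost all $(\lambda_0,X_0)$, the solution set of BGPC with a subspace constraint has dimension $\kappa(V)$. Almost all pairs are identifiable up to scaling if
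\begin{equation}\label{eq:rigid}
N\delta_V(\cP)\geq|\cP|-1\quad\text{for every partition }\cP\text{ of }[n].
\end{equation}
If \eqref{eq:rigid} fails, no pair with $X_0\neq0$ is identifiable up to scaling.
\end{theorem}

We call a subspace of full support \emph{rigid} if it satisfies \eqref{eq:rigid}, and \emph{strictly rigid} if the inequality is strict whenever $|\cP|\geq2$. A partition that attains the maximum in \eqref{eq:kappa} is \emph{optimal}. By Lemma \ref{lem:cells} below, one optimal partition refines all the others. Its parts are the \emph{cells} of $V$. Thus $V$ is strictly rigid if and only if it has only one cell. All these notions depend on $N$.

Suppose that $V$ has \emph{full spark}, meaning that $r_V(S)=\min\{|S|,d\}$ for all $S$, where $d=\dim V$. Condition \eqref{eq:rigid} reads $\sum_P(Nr_V(P)-1)\geq Nd-1$. If some part has at least $d$ elements, this holds, and it is strict when $N\geq2$ and $|\cP|\geq2$. Otherwise the sum is $Nn-|\cP|$, which is smallest for the partition into singletons. Therefore
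\begin{equation}\label{eq:spark}
\begin{aligned}
V\text{ is rigid}&\iff N(n-d)\geq n-1,\\
V\text{ is strictly rigid}&\iff N(n-d)\geq n\qquad(N,n\geq2).
\end{aligned}
\end{equation}
In particular, the subspace theorem of \cite{LLB} holds for every $A$ whose $m\times m$ minors are nonzero.

\subsection{BGPC with a Joint Sparsity Constraint}

If the columns of $A$ on the true support $J$ are dependent, or if $V_J$ is not rigid, then uniqueness fails even when $J$ is known. It remains to decide, for rigid $V_J$, which other supports carry a solution. For $N=1$, rigidity forces $s=1$, and every non-vanishing column of $A$ then carries one. We may therefore assume $N\geq2$.

The case $N=2$ requires a definition. Let $S$ be a cut of $V$, and let $\ell$ be a linear form on $V$ with kernel $V[S]+V[S^c]$. The \emph{halves} of $V$ are
\[
\{(v|_S,\ell(v)):v\in V\}\subset\C^{|S|+1},\qquad \{(v|_{S^c},\ell(v)):v\in V\}\subset\C^{|S^c|+1}.
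\]
Their dimensions are $r_V(S)$ and $r_V(S^c)$. The space $V$ consists of the vectors $(x,x')$ such that $(x,a)$ and $(x',a)$ lie in the two halves for some $a\in\C$. This is the $2$-sum of matroid theory. We call $V_0,V_1\subset\C^n$ \emph{twins} if one of the following holds:
\begin{itemize}
\item[(T1)] $V_1$ is gain equivalent to $V_0$.
\item[(T2)] $n=2\dim V_0$, and $V_1$ is gain equivalent to $V_0^\perp$.
\item[(T3)] $V_0$ and $V_1$ have a common cut, and their halves on each side of it are twins.
\end{itemize}
The recursion terminates because halves have fewer than $n$ coordinates.

\begin{theorem}\label{thm:sparse}
Let $A\in\C^{n\times m}$ be arbitrary and let $N\geq2$. Let $|J|=s$, and suppose that $V_J$ is rigid of dimension $s$. For almost all $\lambda_0$ and almost all $X_0$ with support $J$, a set $J'$ of size $s$ contains the support of a solution of BGPC if and only if both of the following hold:
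\begin{enumerate}
\item $V_{J'}$ is rigid of dimension $s$.
\item For every cell $P$ of $V_J$, the spaces $V_J|_P$ and $V_{J'}|_P$ are gain equivalent if $N\geq3$, or twins if $N=2$.
\end{enumerate}
The solution on such a set $J'$ is unique up to scaling. In particular, $(\lambda_0,X_0)$ is identifiable up to scaling if and only if no $J'\neq J$ satisfies Conditions 1 and 2.
\end{theorem}

No number of signals can separate two supports with gain equivalent spans. When $V_J$ is strictly rigid and $N\geq3$, the theorem says that this is the only ambiguity. The same is true for $N=2$ if, in addition, $V_J$ has no cut and $n\neq2s$. For generic dictionaries we obtain the exact sample complexity.

\begin{corollary}\label{cor:generic}
Let $N\geq1$ and $1\leq s<\min\{m,n\}$. For almost all $A$, almost all $\lambda_0$, and almost all $X_0$ with $s$ nonzero rows, the pair $(\lambda_0,X_0)$ is identifiable up to scaling if and only if
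\[
\min\{N,s\}\,(n-s)\geq n .
\]
Equivalently, $2\leq s\leq n-2$ and $N\geq\frac{n}{n-s}$.
\end{corollary}

Two snapshots thus suffice for $s\geq2$ sources as soon as there are $n\geq2s$ sensors, whereas \cite{LLB} requires $n\geq4s-1$. With more snapshots, $s+2$ sensors are enough. The necessary condition $N\geq\frac{n-1}{n-s}$ is not sufficient when it holds with equality.

Now let $A$ be the $n\times n$ DFT matrix, with rows and columns indexed by $\Z_n$. A circular shift of the rows of $X$ can be absorbed into $\lambda$, so one can only ask for identifiability up to scaling and shift.

\begin{corollary}\label{cor:dft}
Let $A$ be the DFT matrix, and let $J\subset\Z_n$ have size $s\geq1$.
\begin{enumerate}
\item[(a)] $V_J$ is rigid if and only if $N(|J+G|-s)\geq|G|-1$ for every subgroup $G\subset\Z_n$. It is strictly rigid if and only if
\begin{equation}\label{eq:dft}
N(|J+G|-s)\geq|G|\quad\text{for every nonzero subgroup }G\subset\Z_n .
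\end{equation}
\item[(b)] Let $N\geq3$. Almost all pairs with support $J$ are identifiable up to scaling and shift if and only if either \eqref{eq:dft} holds, or $J$ is a coset of a subgroup of order $N+1$ with one element removed.
\end{enumerate}
\end{corollary}

For prime $n$, condition \eqref{eq:dft} is $N\geq\frac n{n-s}$, whatever the support. Part (b) is false for $N=2$, where Theorem \ref{thm:sparse} must be used instead. For example, $J=\{0,1,3,4\}\subset\Z_8$ satisfies \eqref{eq:dft} with $N=2$. However, $V_J^\perp=V_{J'}$ for $J'=\{1,2,3,6\}$. By (T2), this set also carries a solution, and it is not a shift of $J$.

\section{Proof of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:subspace}}

Let $V$ have full support, and let $k(V)$ be the least value of $\dim\cK(V,\Phi)$ for $\Phi\in V^N$. Call $\Phi\in V^N$ \emph{regular} if it has no zero row, has rank $\min\{N,\dim V\}$, and satisfies $\dim\cK(V|_S,\Phi|_S)=k(V|_S)$ for all nonempty $S$. A generic $\Phi$ is regular. We show that $k(V)=\kappa(V)$.

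Let $\Phi\in V^N$ and $\cP$ be arbitrary. The map $\mu\mapsto\mu\Phi$ sends the vectors that are constant on each part of $\cP$ to $(V_\cP/V)^N$. Its kernel lies in $\cK(V,\Phi)$ and has dimension at least $|\cP|-N\delta_V(\cP)$. Hence $\dim\cK(V,\Phi)\geq\kappa(V)$.

For the reverse inequality, let $\Phi$ be regular and set
\begin{equation}\label{eq:T}
\cT(V,\Phi)=V^N+\{\mu\Phi:\mu\in\C^n\},\qquad \dim\cT(V,\Phi)=N\dim V+n-k(V).
\end{equation}
If $\cT(V,\Phi)$ is invariant under multiplication by $\one_P$ for all $P\in\cP$, then it is the direct sum of the spaces $\cT(V|_P,\Phi|_P)$. Comparing dimensions then gives
\begin{equation}\label{eq:split}
k(V)=\sum_{P\in\cP}k(V|_P)-N\delta_V(\cP).
\end{equation}

We use induction on $n$. If $k(V)=1$, there is nothing to prove. Otherwise choose a nonconstant $\mu\in\cK(V,\Phi)$, and let $\Psi\in V^N$. The kernels $\cK(V,\Phi+\tau\Psi)$ have constant dimension for small $\tau$, so $\mu$ extends to a holomorphic family $\mu(\tau)$ with $\mu(\tau)(\Phi+\tau\Psi)\in V^N$. Differentiation gives $\mu\Psi+\mu'(0)\Phi\in V^N$. It follows that $\cT(V,\Phi)$ is invariant under $\mu$.

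Let $\cP$ be the partition into level sets of $\mu$. Each $\one_P$ is a polynomial in $\mu$, so \eqref{eq:split} holds. By induction $k(V|_P)=\kappa(V|_P)$. Refine each $P$ by an optimal partition for $V|_P$, and call the result $\cP'$. Then \eqref{eq:split} becomes $k(V)=|\cP'|-N\delta_V(\cP')\leq\kappa(V)$.

The first two assertions now follow from the linearization. Finally, suppose that $\kappa(V)\geq2$ and $X_0\neq0$. If $\Phi_0$ has a zero row, the corresponding gain is arbitrary. If not, a nonconstant $\mu\in\cK(V,\Phi_0)$ close to $\one$ gives a solution with $AX=\mu\Phi_0$, which is not a multiple of $\Phi_0$. \qed

\subsection{Proof of Theorem \ref{thm:sparse}}

For $V$ of full support, let $\cY(V)$ be the Zariski closure of the set of possible measurements $\{\mu\Phi:\mu\in\C^n,\ \Phi\in V^N\}$. This variety is irreducible. At a generic point $(\mu,\Phi)$, the differential of its parametrization has image $\mu\cT(V,\Phi)$. Hence
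\begin{equation}\label{eq:dimY}
\dim\cY(V)=N\dim V+n-\kappa(V).
\end{equation}
We say that $\cP$ \emph{splits} $V$ if the inclusion $\cY(V)\subset\prod_{P\in\cP}\cY(V|_P)$ is an equality. By \eqref{eq:dimY}, this is equivalent to \eqref{eq:split}.

\begin{lemma}\label{lem:cells}
Let $V,V_0,V_1$ have full support.
\begin{enumerate}
\item[(a)] Every optimal partition splits $V$. There is a finest partition that splits $V$. It is optimal, it depends only on $\cY(V)$, and $V|_P$ is strictly rigid for each of its parts $P$.
\item[(b)] If $V$ is strictly rigid and $\Phi\in V^N$ is regular, then $\cT(V,\Phi)$ is not invariant under $\one_S$ for any proper nonempty $S$.
\item[(c)] If $\cY(V_0)=\cY(V_1)$, then for generic $\Phi\in V_0^N$ there is a non-vanishing $\mu$ such that $\mu\Phi$ is a regular element of $V_1^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Refining each part of $\cP$ optimally shows that
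\[
\kappa(V)\geq\sum_{P\in\cP}\kappa(V|_P)-N\delta_V(\cP)\geq|\cP|-N\delta_V(\cP).
\]
Thus an optimal partition splits $V$, and a splitting partition has an optimal refinement. Since $\cY(V|_P)$ is the closure of a projection of $\cY(V)$, splitting is a property of $\cY(V)$. A variety that is a product along two partitions is a product along their common refinement. So a finest splitting partition exists, and it is optimal. A nontrivial optimal partition for some $V|_P$ would split $V$ further.

(b) Invariance would give \eqref{eq:split} for $\{S,S^c\}$, and hence a nontrivial optimal partition.

(c) The matrices $\nu\Psi$, with $\nu$ non-vanishing and $\Psi\in V_1^N$ regular, form a dense constructible subset of $\cY(V_1)$. This subset contains a dense open subset of $\cY(V_0)$. It therefore contains $\lambda\Phi$ for generic $(\lambda,\Phi)\in\C^n\times V_0^N$.
\end{proof}

The theorem reduces to the following claim, which is proved in Section \ref{sec:torelli}.

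\begin{claim}\label{cla:torelli}
Let $N\geq2$, let $V_0$ be strictly rigid, and let $V_1$ have full support. Then $\cY(V_0)=\cY(V_1)$ if and only if $V_0$ and $V_1$ are gain equivalent (for $N\geq3$) or twins (for $N=2$).
\end{claim}

A generic measurement $Y$ has no zero row, so we need only consider those $J'$ for which $V_{J'}$ has full support. If $\cY(V_J)\not\subset\cY(V_{J'})$, then a generic $Y$ has no solution on $J'$. If $\cY(V_J)\subset\cY(V_{J'})$, then \eqref{eq:dimY} gives
\[
Ns+n-1\leq N\dim V_{J'}+n-\kappa(V_{J'}).
\]
Since $\dim V_{J'}\leq s$, this forces Condition 1, and the two varieties are equal. By Lemma \ref{lem:cells}(c) and Theorem \ref{thm:subspace}, a generic $Y$ then has a solution on $J'$, which is unique up to scaling.

There are finitely many sets $J'$. It thus remains to show that, given Condition 1, the equality $\cY(V_J)=\cY(V_{J'})$ is equivalent to Condition 2. Equality implies $\cY(V_J|_P)=\cY(V_{J'}|_P)$ for each cell $P$ of $V_J$, and Claim \ref{cla:torelli} gives Condition 2.

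Conversely, assume Condition 2. Gain equivalent spaces have equal dimensions, and by induction so do twins. The partition into cells of $V_J$ therefore has the same value of $\delta$ for both spaces. It is then optimal for the rigid space $V_{J'}$ too, and splits both. The factors agree by Claim \ref{cla:torelli}, so $\cY(V_J)=\cY(V_{J'})$. \qed

\subsection{Proof of Claim \ref{cla:torelli}}\label{sec:torelli}

We use the following case of \cite[Theorem 3.3]{MZ}, which is valid over any field.

\begin{lemma}[Mirandola and Z\'emor]\label{lem:kneser}
If $V,W\subset\C^n$ are nonzero and $VW$ is indecomposable, then $\dim VW\geq\dim V+\dim W-1$.
\end{lemma}

Write $d=\dim V_0$. Both directions are proved by induction on $n$.

For the induction, note that the halves of a strictly rigid space $V$ are strictly rigid. Indeed, take a partition of the coordinates of the half on $S$, and replace the extra coordinate by the whole set $S^c$. The form $\ell$ is a combination of the coordinates in $S^c$. So the rank of the affected part grows by at most $r_V(S^c)-1=\dim V-r_V(S)$. We obtain a partition of $[n]$ with the same number of parts and with no larger $\delta$, which proves the assertion.

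\paragraph{Step 1: Sufficiency.}
Gain equivalent spaces have the same variety $\cY$. Let $N=2$, and let $V_0,V_1$ be twins. They have equal dimensions, so by \eqref{eq:dimY} it suffices to show that a generic $\Phi=[\phi_1,\phi_2]\in V_0^2$ is carried into $V_1^2$ by a non-vanishing vector.

In case (T2), the space $\cT(V_0,\Phi)$ is a hyperplane, by \eqref{eq:T}. Its normal $[w_1,w_2]$ satisfies $w_1,w_2\in V_0^\perp$ and $w_1\phi_1+w_2\phi_2=0$. As $\Phi$ has no zero row, $[w_1,w_2]=[\omega\phi_2,-\omega\phi_1]$ for some $\omega\in\C^n$. If $\omega_k=0$, then the hyperplane is invariant under $\one_{\{k\}}$, contrary to Lemma \ref{lem:cells}(b). So $\omega$ is non-vanishing, and $\omega\Phi\in(V_0^\perp)^2$.

In case (T3), $\Phi$ induces a generic pair of vectors in each half of $V_0$. By induction and Lemma \ref{lem:cells}(c), non-vanishing vectors carry these pairs into the halves of $V_1$. Scale both vectors so that their extra entry is $1$. Their remaining entries form a vector that carries $\Phi$ into $V_1^2$.

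\paragraph{Step 2: The variety of gains.}
From now on assume $\cY(V_0)=\cY(V_1)$. By Lemma \ref{lem:cells}(a) and \eqref{eq:dimY}, the space $V_1$ is strictly rigid of dimension $d$. By Lemma \ref{lem:cells}(c), there is a dense Zariski open set $O\subset V_0^N$ of regular matrices for which $\cK(V_1,\Phi)$ is a line spanned by a non-vanishing vector. The variety
\[
\Gamma=\{(\mu,\Phi):\Phi\in O,\ 0\neq\mu\in\cK(V_1,\Phi)\}
\]
is irreducible of dimension $Nd+1$. The map $(\mu,\Phi)\mapsto\mu\Phi$ has one-dimensional fibers on $\Gamma$, because $\cK(V_0,\Phi)=\C\one$. Its image is therefore dense in $V_1^N$.

Let $Z\subset\C^n$ be the closure of the projection of $\Gamma$ to the first factor, and put $V_\mu=V_0\cap\mu^{-1}V_1$. Choose a smooth dense open set $Z^\circ\subset Z$, contained in the projection, on which $\dim V_\mu[S]$ is constant for every $S\subset[n]$. Write $\dim V_\mu=d-c$ on $Z^\circ$. The fiber of $\Gamma$ over $\mu\in Z^\circ$ is the nonempty open subset $O\cap V_\mu^N$ of $V_\mu^N$. Hence
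\[
\dim Z=Nd+1-N(d-c)=Nc+1 .
\]
If $c=0$, the two spaces are gain equivalent and we are done. Assume $c\geq1$. After replacing $V_1$ by a gain equivalent space, we may assume $\one\in Z^\circ$. Set
\[
V=V_0\cap V_1,\qquad W=(V_0+V_1)^\perp,
\]
let $E$ be the tangent space of $Z$ at $\one$, and fix $\Phi\in O\cap V^N$. Then $V$ has full support, and
\begin{equation}\label{eq:dims}
\dim V+\dim W=n-2c,\qquad\dim E=Nc+1,\qquad\cK(V_0,\Phi)=\cK(V_1,\Phi)=\C\one .
\end{equation}

Let $e\in E$, and choose a holomorphic curve $\mu(\tau)=\one+\tau e+\tau^2e'+\cdots$ in $Z^\circ$. By constancy of dimension, each $v\in V[S]$ extends to a holomorphic curve $v(\tau)=v+\tau\dot v+\cdots$ with $v(\tau)\in V_0[S]$ and $\mu(\tau)v(\tau)\in V_1[S]$. The terms of first order give
\begin{equation}\label{eq:first}
\dot v\in V_0[S],\qquad ev+\dot v\in V_1[S],\qquad\text{so that}\qquad ev\in V_0[S]+V_1[S].
\end{equation}
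Pairing the terms of second order with $w\in W$ gives
\begin{equation}\label{eq:second}
\langle w,e\dot v\rangle=-\langle e',vw\rangle .
\end{equation}

By \eqref{eq:first} we have $E\subset(VW)^\perp\subset\cK(V_0+V_1,\Phi)$. The map $e\mapsto e\Phi$ from the last space to $((V_0+V_1)/V_0)^N$ has kernel $\C\one$, and its target has dimension $Nc$. Since $\dim E=Nc+1$, both inclusions are equalities and the map is onto. Thus
\begin{equation}\label{eq:E}
E=(VW)^\perp,\qquad\cT(V_0,\Phi)=(V_0+V_1)^N+\{\mu\Phi:\mu\in\C^n\}.
\end{equation}

\paragraph{Step 3: A bound on partitions.}
Let $\cP$ be a partition such that $\one_P\in E$ for all $P\in\cP$. By \eqref{eq:first}, $V\subset V_\cP\subset V_0+V_1$, so $\delta_V(\cP)\leq2c$. We show by induction on $|\cP|$ that
\begin{equation}\label{eq:half}
|\cP|-1\leq\tfrac N2\,\delta_V(\cP).
\end{equation}
Suppose first that $r_V(P\cup Q)<r_V(P)+r_V(Q)$ for two distinct parts. Merging them lowers $|\cP|$ by one and $\delta_V(\cP)$ by at least one. As $N\geq2$, the bound follows by induction.

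Otherwise $V|_{P\cup Q}=V|_P\oplus V|_Q$ for all distinct parts $P,Q$. Take $v\in V$. For each part $Q$ write $\one_Qv=x_Q+y_Q$ with $x_Q\in V_0$ and $y_Q\in V_1$. The vector $x_Q$ is unique modulo $V$. Given $P\neq Q$, there is a vector $v'\in V[P^c]$ with $\one_Qv'=\one_Qv$. Applying \eqref{eq:first} to $v'$ and $e=\one_Q$ shows that $x_Q\in V_0[P^c]+V$. Hence $x_Q|_P\in V|_P$ for all $P\neq Q$. Since $\sum_Qx_Q\in V$, this also holds for $P=Q$. So $x_Q$ and $y_Q$ lie in $V_\cP$, and we have proved
\[
V_\cP/V=(V_\cP\cap V_0)/V\ \oplus\ (V_\cP\cap V_1)/V .
\]
For one $i\in\{0,1\}$, the space $V_\cP/(V_\cP\cap V_i)$ therefore has dimension at most $\delta_V(\cP)/2$. The map $e\mapsto e\Phi$ sends the span of the vectors $\one_P$ to $N$ copies of this space. Its kernel is $\C\one$ by \eqref{eq:dims}, and \eqref{eq:half} follows.

\paragraph{Step 4: The product $VW$ is indecomposable, and $N=2$.}
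Let $\cP$ be the finest partition such that $VW$ is invariant under every $\one_P$. Since $\one\perp VW$, each $\one_P$ lies in $(VW)^\perp=E$, and Step 3 applies. For each part,
\[
\dim(VW)|_P\geq r_V(P)+r_W(P)-1 .
\]
This is Lemma \ref{lem:kneser} if $W|_P\neq0$. If $W|_P=0$, then $P$ is a singleton and both sides vanish. Summing over the parts and using \eqref{eq:dims} and \eqref{eq:E}, we get
\[
n-Nc-1\geq n-2c+\delta_V(\cP)+\delta_W(\cP)-|\cP| .
\]
Together with \eqref{eq:half} and $\delta_V(\cP)\leq2c$, this yields
\begin{equation}\label{eq:chain}
(N-2)c+\delta_V(\cP)+\delta_W(\cP)\ \leq\ |\cP|-1\ \leq\ \tfrac N2\,\delta_V(\cP)\ \leq\ (N-2)c+\delta_V(\cP).
\end{equation}
Hence $\delta_W(\cP)=0$. Then $W$, and with it $V_0+V_1=W^\perp$, is invariant under every $\one_P$. By \eqref{eq:E}, so is $\cT(V_0,\Phi)$. Lemma \ref{lem:cells}(b) gives $|\cP|=1$, so $VW$ is indecomposable. Now \eqref{eq:chain} reads $(N-2)c\leq0$. For $N\geq3$ this contradicts $c\geq1$, which proves the claim in that case.

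For the rest of the proof, $N=2$.

\paragraph{Step 5: The case where $V$ has a cut.}
Let $S$ be a cut of $V$. It is then a cut of $V_\mu$ for all $\mu\in Z^\circ$. For generic $(\mu,\Psi)\in\Gamma$, some nonzero $a\in\C^2$ satisfies $\Psi a\in V_\mu[S]+V_\mu[S^c]$, because this space is a hyperplane in $V_\mu$. Thus
\[
\Psi a\in V_0[S]+V_0[S^c],\qquad\mu\Psi a\in V_1[S]+V_1[S^c].
\]
The matrices $\Psi$ and $\mu\Psi$ are generic in $V_0^2$ and $V_1^2$, respectively. So $\chi_{V_0}(S)\leq1$ and $\chi_{V_1}(S)\leq1$. Rigidity excludes the value $0$, and $S$ is a common cut.

Let $\ell_0,\ell_1$ be the forms that define the halves, applied to matrices column by column. The nonzero row vectors $\ell_0(\Psi)$ and $\ell_1(\mu\Psi)$ both annihilate $a$, so they are proportional. Append the factor of proportionality to $\mu|_S$. The resulting non-vanishing vector carries a generic pair in the half of $V_0$ on $S$ to a generic pair in the half of $V_1$ on $S$. These halves therefore have the same variety $\cY$, and by induction they are twins. The same holds on $S^c$, which gives (T3).

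\paragraph{Step 6: The case where $V$ has no cut.}
Call three subspaces $V,W,E\subset\C^n$, with $n\geq2$, a \emph{trio} if the trilinear form $\sum_{k\in S}v_kw_ke_k$ vanishes on $V\times W\times E$ for $S=[n]$ and for no other nonempty $S$. The trio is \emph{critical} if the three dimensions add up to $n+1$. For $\zeta\in\C^n$ with distinct entries, let
\[
\cR_j(\zeta)=\{p(\zeta):p\in\C[z],\ \deg p<j\}.
\]
The next claim is proved in Section \ref{sec:trio}.

\begin{claim}\label{cla:trio}
Let $(V,W,E)$ be a critical trio with dimensions $t,t',t''\geq2$. If $V$ has no cut, then $V=g\cR_t(\zeta)$ and $W=h\cR_{t'}(\zeta)$ for some non-vanishing $g,h$ and some $\zeta$ with distinct entries.
\end{claim}

Our spaces form a trio, since $E=(VW)^\perp$ and $VW$ is indecomposable. It is critical by \eqref{eq:dims}. We have $t''=2c+1\geq3$, and $t\geq2$ because $\Phi$ has rank two. Strict rigidity for the partition into singletons gives $n\geq2d$, so $t'=t+n-2d\geq t$. Hence Claim \ref{cla:trio} applies. Note that $n=t+t'+2c$.

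Let $\psi(z)=\prod_k(z-\zeta_k)$. We use the identity $\sum_kp(\zeta_k)/\psi'(\zeta_k)=0$, valid for $\deg p\leq n-2$. After multiplying $V_0$ and $V_1$ by a common non-vanishing vector, we may assume that $h_k=1/\psi'(\zeta_k)$. The identity shows that $W^\perp=\cR_{t+2c}(\zeta)$. Since $g\perp h\cR_{t+t'-1}(\zeta)$, it also shows that $g=f(\zeta)$ with $\deg f\leq2c$. Thus
\[
V_0+V_1=\cR_{t+2c}(\zeta),\qquad V=f(\zeta)\cR_t(\zeta),\qquad E=f(\zeta)^{-1}\cR_{2c+1}(\zeta).
\]
We may assume that $\deg f=2c$. If it is not, replace $\zeta$ by $1/(\zeta-b)$, where $f(b)\psi(b)\neq0$, and normalize again.

Identify $(V_0+V_1)/V$ with the algebra $B=\C[z]/(f)$. Let $\pi$ be the projection of $B$ onto $V_0/V$ along $V_1/V$, and let $M$ be multiplication by $z$. Define $[a,b]$ as the sum of the residues of $ab/(f\psi)$ at the roots of $f$. As $f$ and $\psi$ are coprime, this is a nondegenerate symmetric bilinear form on $B$. We denote adjoints with respect to it by $*$. An operator that commutes with $M$ is multiplication by an element of $B$, and so is self-adjoint. For polynomials $a,b$ with $\deg ab\leq n+2c-2$, the residue theorem gives
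\begin{equation}\label{eq:residue}
[a,b]=-\sum_kh_k\,a(\zeta_k)b(\zeta_k)/f(\zeta_k).
\end{equation}

Take $e=\epsilon(\zeta)/f(\zeta)$, $v=f(\zeta)p(\zeta)$, and $w=hq(\zeta)$, where $\deg\epsilon\leq2c$, $\deg p<t$, and $\deg q<t'$. By \eqref{eq:first}, the class of $\dot v$ in $B$ is $-\pi(p\epsilon)$. The polynomial $q\epsilon\dot v$ has degree at most $n+2c-2$, so \eqref{eq:residue} gives $\langle w,e\dot v\rangle=[q\epsilon,\pi(p\epsilon)]$. By \eqref{eq:second}, for fixed $\epsilon$ this number depends only on the product $pq$.

Put $D=\pi M-M\pi$. Comparing $(p,q)=(z,1)$ with $(1,z)$ gives $[\epsilon,D\epsilon]=0$ for all $\epsilon\in B$. Hence $D^*=-D$, which says that $\pi-\pi^*$ commutes with $M$. This operator is then both self-adjoint and skew-adjoint. Therefore $\pi=\pi^*$.

Suppose that $t'\geq3$. Comparing $(z,z)$ with $(1,z^2)$ gives $[\epsilon,MD\epsilon]=0$ for all $\epsilon$, and so $DM=MD$. Now $D$ is both self-adjoint and skew-adjoint, so $D=0$. Choose $\epsilon$ with nonzero class in $\ker\pi$. Then $\pi(p\epsilon)=0$ for all $p$, so the nonconstant vector $e$ satisfies $eV\subset V_1$. This contradicts \eqref{eq:dims}.

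It follows that $t=t'=2$, and hence $n=2d=2c+4$. Because $\pi$ is self-adjoint, $[a,b]=0$ whenever $a(\zeta)\in V_0$ and $b(\zeta)\in V_1$, with $a,b$ of degree at most $2c+1$. Here $\deg ab\leq4c+2=n+2c-2$, so \eqref{eq:residue} shows that $(h/g)V_1\subset V_0^\perp$. The dimensions agree, and (T2) holds. \qed

\subsection{Proof of Claim \ref{cla:trio}}\label{sec:trio}

In any trio, each space has full support. Each space, and each product of two of them, is indecomposable, since invariance under $\one_S$ would make the form vanish on $S$. In particular, none of the three spaces contains a coordinate vector. From $E\subset(VW)^\perp$ and Lemma \ref{lem:kneser}, every trio satisfies
\begin{equation}\label{eq:trio}
\dim V+\dim W+\dim E\leq n+1 .
\end{equation}
(This is also a case of the splitting theorem of \cite{LP}.) In a critical trio, each space is therefore the orthogonal complement of the product of the other two.

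\paragraph{Step 1: If one of the three spaces has a cut, they have a common cut.}
This step holds for any critical trio with dimensions at least two. By symmetry, let $S$ be a cut of $E$. Since $\dim E\geq2$, we may assume that $E[S]\neq0$. Let $Q\subset S$ be the support of an indecomposable nonzero summand of $E[S]$. This summand is $E[Q]$. We have $|Q|\geq2$, and $E[Q]+E[Q^c]$ contains $E[S]+E[S^c]$. So $Q$ is also a cut of $E$.

Let $\ell$ be a form on $E$ with kernel $E[Q]+E[Q^c]$. The trilinear form on $Q$ vanishes when $\ell(e)=0$, so
\[
\sum_{k\in Q}v_kw_ke_k=\ell(e)\beta(v,w)
\]
for a bilinear form $\beta$. Now $\beta(v,\cdot)=0$ exactly when $\one_Qv\in(WE)^\perp=V$, that is, when $v\in V[Q]+V[Q^c]$. The same holds for $W$. Hence the rank $\rho\geq1$ of $\beta$ equals both $\chi_V(Q)$ and $\chi_W(Q)$. We show that $\rho=1$ by applying \eqref{eq:trio} twice.

First, $(V|_Q,W|_Q,E[Q])$ is a trio on $Q$. Indeed, if its form vanished on a proper nonempty $Q'\subset Q$, then $\one_{Q'}E[Q]\subset(VW)^\perp=E$, and $E[Q]$ would decompose. Thus
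\begin{equation}\label{eq:Q}
r_V(Q)+r_W(Q)+\dim E[Q]\leq|Q|+1 .
\end{equation}

Second, write $\beta(v,w)=\sum_{j=1}^\rho a_j(v)b_j(w)$. The forms $a_j$, $b_j$, and $\ell$ depend only on the coordinates in $Q^c$. Extend $V|_{Q^c}$, $W|_{Q^c}$, and $E|_{Q^c}$ by $\rho$ new coordinates, the $j$th of which is $a_j(v)$, $b_j(w)$, and $\ell(e)$, respectively. The sum over all coordinates vanishes.

Consider the sum over a set $R\subset Q^c$ and a set $I$ of new coordinates. If $I$ is empty or consists of all new coordinates, this is a partial sum for the original trio, so it vanishes only in the two trivial cases. For any other $I$, vanishing forces $\sum_{j\in I}a_j\otimes b_j$ to equal a form determined by $R$. The factorizations of $\beta$ are parametrized by $GL_\rho(\C)$, and each such partial sum is a nonconstant function of the factorization. A generic factorization avoids these finitely many coincidences. It gives a trio, and so
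\begin{equation}\label{eq:Qc}
r_V(Q^c)+r_W(Q^c)+r_E(Q^c)\leq|Q^c|+\rho+1 .
\end{equation}
Adding \eqref{eq:Q} and \eqref{eq:Qc} gives $(t+\rho)+(t'+\rho)+t''\leq n+\rho+2$. Hence $\rho\leq1$, and $Q$ is a common cut.

In the situation of the claim, then, none of the three spaces has a cut. We proceed by induction on $t''$. The base case and the final extension below follow arguments in \cite[Section 4]{MZ}.

\paragraph{Step 2: The case $t''=2$.}
Let $E$ be spanned by $e$ and $e\zeta$, where $e$ is non-vanishing. The entries of $\zeta$ are distinct, because $n\geq5$ and two equal entries would give a cut of $E$. From $VE=W^\perp$ we get $\dim(V+\zeta V)=t+1$.

Let $V^{(j)}=\{v:v,\zeta v,\dots,\zeta^jv\in V\}$. Then $V^{(j+1)}$ is the kernel of the map $v\mapsto\zeta^{j+1}v$ from $V^{(j)}$ to the line $(V+\zeta V)/V$. Hence $V^{(t-1)}$ contains a vector $g\neq0$. The vectors $g,\zeta g,\dots,\zeta^{t-1}g$ are independent. Otherwise they would span a $\zeta$-invariant subspace of $V$, which would contain a coordinate vector. So $V=g\cR_t(\zeta)$, and $g$ is non-vanishing by full support. The same argument applies to $W$.

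\paragraph{Step 3: The case $t''\geq3$.}
Consider $V|_{[n-1]}$, $W|_{[n-1]}$, and $E'=\{e\in E:e_n=0\}$. Their dimensions are $t$, $t'$, and $t''-1$. Suppose that their form vanishes on one part of a partition $\{S,S'\}$ of $[n-1]$. Then $\one_SE'\subset E$, so $E'=E[S]+E[S']$, and the larger of $S,S'$ is a cut of $E$. This is excluded. The three spaces therefore form a critical trio on $[n-1]$.

Suppose that one of them has a cut. By Step 1 there is a common cut $S$; let $S'=[n-1]\setminus S$. If $v\in V$ vanishes on $S$ and $w\in W$ vanishes on $S'$, then $vw$ is supported on $\{n\}$ and orthogonal to $E$. So $v_nw_n=0$. It follows that $r_V(S\cup\{n\})=r_V(S)$ or $r_W(S'\cup\{n\})=r_W(S')$. Then $S\cup\{n\}$ is a cut of $V$, or $S'\cup\{n\}$ is a cut of $W$. This is excluded too.

By induction, $V|_{[n-1]}=g\cR_t(\zeta)$ and $W|_{[n-1]}=h\cR_{t'}(\zeta)$. Let $a_i$ and $b_j$ be the last entries of the vectors in $V$ and $W$ that extend $g\zeta^i$ and $h\zeta^j$. As $E$ has full support, the last entry of a vector in $VW$ is determined by the others. Thus
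\[
a_{i+1}b_j=a_ib_{j+1}\qquad(0\leq i\leq t-2,\ \ 0\leq j\leq t'-2).
\]
Both sequences are nonzero, so all pairs $(a_i,a_{i+1})$ and $(b_j,b_{j+1})$ lie on one line in $\C^2$. Up to nonzero factors, the last coordinates of $V$ and $W$ are therefore evaluations at a common point $\zeta_n\in\C\cup\{\infty\}$. Here evaluation at $\infty$ means taking the coefficient of highest allowed degree. The point $\zeta_n$ differs from the others because $V$ has no cut. A M\"obius change of variable makes all $n$ points finite, and changes only $g$ and $h$. \qed

\subsection{Proof of Corollary \ref{cor:generic}}

For generic $A$, every $V_{J'}$ with $|J'|=s$ has dimension $s$ and full spark. If $N(n-s)<n-1$, then $V_J$ is not rigid, by \eqref{eq:spark}. If $s=1$ or $s=n-1$, any two such spaces are gain equivalent, so every support carries a solution.

Now let $2\leq s\leq n-2$, which is equivalent to $s(n-s)\geq n$. Let $N(n-s)\geq n-1$, so that $N\geq2$. If equality holds, the cells are singletons, and every $J'$ satisfies the conditions of Theorem \ref{thm:sparse}.

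If $N(n-s)\geq n$, then $V_J$ is strictly rigid. It has no cut, since $\chi_{V_J}(S)=\min\{|S|,|S^c|,s,n-s\}$. A support $J'\neq J$ can thus carry a solution only if $V_{J'}$ is gain equivalent to $V_J$ or to $V_J^\perp$. Neither of these spaces depends on the column of $A$ with a given index $j\in J'\setminus J$.

Let $\Delta_{kl}$ be the minor of $A$ with columns $J'$ and rows $k,l,5,\dots,s+2$. The ratio $\Delta_{12}\Delta_{34}/(\Delta_{13}\Delta_{24})$ depends only on the gain equivalence class of $V_{J'}$. Eliminate the rows $5,\dots,s+2$ by using $s-2$ columns other than column $j$. The ratio becomes the cross-ratio of four points, which move freely as column $j$ varies. It is therefore a nonconstant function of that column, and for generic $A$ neither equivalence holds. \qed

\subsection{Proof of Corollary \ref{cor:dft}}

(a) The space $V_J$ is invariant under circular shifts of the coordinates, and hence so is its partition into cells. The cells are therefore the residue classes modulo a divisor of $n$. For a divisor $b$, let $G$ be the subgroup of order $b$. On a residue class $P$ modulo $b$, the space $V_J|_P$ is spanned by the columns of the DFT matrix of size $n/b$ indexed by $(J+G)/G$. This partition thus has $|G|$ parts and $\delta=|J+G|-s$. Both assertions follow.

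(b) The space $\{\mu:\mu V_J\subset V_{J'}\}$ is invariant under circular shifts. It is therefore spanned by the columns of $A$ whose index $a$ satisfies $J+a\subset J'$. If $J$ is not periodic and $|J'|=s$, there is at most one such $a$. A solution that comes from an inclusion $\mu V_J\subset V_{J'}$ is then a scaled and shifted copy of $(\lambda_0,X_0)$.

If \eqref{eq:dft} holds, then $J$ is not periodic, and every solution comes from such an inclusion by Theorem \ref{thm:sparse}. In the exceptional case $J$ is not periodic either, since the order of a period would divide both $N$ and $N+1$. There $N=s$, so the columns of $\Phi_0$ span $V_J$, and again every solution comes from such an inclusion. This proves sufficiency.

For necessity, we may assume that $V_J$ is rigid, since otherwise the solution set has dimension at least two. Suppose that it is not strictly rigid. Let $G\neq0$ be the subgroup that corresponds to the cells. Put $\bar J=J+G$ and $\delta=|\bar J|-s$, so that $N\delta=|G|-1$. The restriction of $V_J$ to a cell is strictly rigid, so \eqref{eq:dft} holds for $\bar J/G$ in $\Z_n/G$. Hence $\bar J+a=\bar J$ only for $a\in G$, and
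\begin{equation}\label{eq:quot}
N(|\bar J+L|-|\bar J|)\geq|G||L|\quad\text{for each nonzero subgroup $L$ with $L\cap G=0$.}
\end{equation}

Let $I\subset\bar J$ be a set of size $\delta$ that contains no coset of a nonzero subgroup of $G$, and let $J'=\bar J\setminus I$. We check that $J'$ carries a solution. Since $J'+G=\bar J$, the spaces $V_{J'}$ and $V_J$ agree on each cell. To verify rigidity, let $L$ be a nonzero subgroup. If $L\cap G\neq0$, then $J'+L=\bar J+L\supset J+L$, and the inequality in (a) is inherited from $J$. If $L\cap G=0$, then $|J'+L|\geq|\bar J+L|-\delta|L|$, and \eqref{eq:quot} gives
\[
N(|J'+L|-s)\geq|G||L|-N\delta|L|=|L| .
\]
So Theorem \ref{thm:sparse} applies.

Two supports obtained in this way are shifts of each other only if their sets $I$ differ by a translation in $G$. Identifiability thus fails if there are two admissible sets $I$ that are not related in this way. If $\delta\geq2$, identify a coset in $\bar J$ with $\Z_{|G|}$, where $|G|\geq3\delta+1$, and take $\{0,\dots,\delta-1\}$ and $\{0,\dots,\delta-2,\delta\}$. If $\delta=1$ and $\bar J$ contains two cosets of $G$, take a point in one and a point in the other. In the remaining case, $\delta=1$, $|G|=N+1$, and $\bar J$ is a single coset. This is the stated exception. \qed

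\section{Conclusions}\label{sec:conclusions}

We have given necessary and sufficient conditions for the identifiability of almost all signals in BGPC, under a subspace or a joint sparsity constraint, for an arbitrary dictionary. For a generic dictionary and $2\leq s\leq n-2$, the exact sample complexity under joint sparsity is $\lceil n/(n-s)\rceil$.

The results assume generic signals, exact data, and a known sparsity level. They do not describe the exceptional signals or bound the sensitivity to noise, and they do not provide an efficient way to find the support near the threshold.

\end{document}
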